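\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Hom{\mathrm{Hom}}
\def\WBMW{\widetilde{BMW}}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Markov traces on the cover of the BMW algebras]{A short classification of the Markov traces on the cover of the BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Marin and Wagner, of the Markov traces on their common cover of the two Birman-Wenzl-Murakami (BMW) algebras. The original proof goes through the representations of the cubic Hecke algebra on 3 strands and through an identity with 161 terms on 4 strands, found and checked by computer. We replace both by a few lines of computation with braids. We then obtain the universal Markov trace as the quotient of a polynomial ring by four explicit elements. This treats all values of the parameters at once, over the integers. The same computation identifies the special fibre of the cover with a central extension of the BMW algebra. The two exotic traces, one of which was conjectural, turn out to come from derivatives of the Homfly and Kauffman polynomials.
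\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Since the work of Jones \cite{JONES}, a standard way to look for link invariants has been to choose a tower of quotients of the group algebras of the braid groups $B_n$, and to ask for its Markov traces. For the Hecke algebras there is only one up to a scalar, and it gives the Homfly polynomial. The next example is the tower of Birman, Wenzl and Murakami \cite{BW,MURAKAMI}, which was built to carry the Kauffman polynomial. There the Artin generators satisfy a cubic relation $(s_i-a)(s_i^2-xs_i+y)=0$, and the tower comes in two versions $BMW_n^{\pm}$, according to whether $a=y$ or $a=-y$.

In \cite{MW}, Marin and Wagner introduced a tower $\WBMW_n$ which is defined for independent $a,x,y$ and maps onto both versions, and they classified its Markov traces for $x\neq 0$. Over a field of characteristic $0$ the result is the following. If $a^2\neq y^2$ there is only the Homfly trace. If $a^2=y^2$ and $y\neq 1$ the Kauffman trace has to be added. If $a^2=y=1$ and $x\neq -2a$ the traces form a space of dimension at most $3$. If $a^2=y=1$ and $x=-2a$ they are the functions of the number of components. In the third case the bound was shown to be attained for $x\neq a$, and conjectured to be attained for $x=a$.

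The third case is the difficult one. In \cite{MW} it is deduced from Theorem 6.8, which identifies $\WBMW_n$ with a central extension $F_n$ of the BMW algebra. That theorem rests on an identity with 161 terms, verified in a faithful representation of dimension $648$ of the cubic Hecke algebra on 4 strands. The other cases use the structure of the cubic Hecke algebra on 3 strands. Later, Poulain d'Andecy, Thiel and Wagner \cite{PTW} constructed the Kauffman trace algebraically and classified the transverse Markov traces on the BMW algebras themselves. They do not treat the cover, for which we know of no proof other than that of \cite{MW}.

\subsection{Presentation}

Our starting point is that the defining relation of the cover can be written
$$s_2s_1^2s_2\,e_1=y^2e_1,$$
where $e_1$ is the element playing the role of the elementary tangle. In words, a strand which winds around a cap can be pulled off. The difference between the cover and the BMW algebra is measured by $C=e_1s_2e_1-e_1$. We show that $C$ is a multiple of $e_2$ as well as of $e_1$, so that the relation applies to it in two ways. Comparing the two gives $s_3^2C=a^2C$, and the cubic relation turns this into
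$$(x+2a)(s_3-a)\,C=0.$$
This is proposition \ref{prop4}. It replaces the 161 terms, and it shows where the exceptional value $x=-2a$ comes from.

Next, instead of going through the parameters case by case, we compute the universal Markov trace. Adding a strand is an operator $T$ on its target, which is therefore a quotient of a polynomial ring in $T$. Closing up the relations on 3 and 4 strands gives four elements of the kernel. Four classical link invariants then show that these elements generate it, by four successive divisions. This is theorem \ref{theomain}, and the classification is read off from it in corollary \ref{corclass}. The only results used without proof are the existence of the Homfly polynomial and of the Kauffman polynomial, which \cite{MW} uses too.

The argument gives slightly more than \cite{MW}: it does not require $2$ to be invertible, and it settles the case $x=a$ (Conjecture 7.4 there). The classification does not need the algebra $F_n$, but we also give short proofs of Theorem 6.8 of \cite{MW} and of the two other theorems of that paper, which concern the Hecke algebras at $q=-1$. We do not return to its results on splittings, on the Temperley-Lieb subalgebra, or on the algebra structure at $x=-2a$.

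Several ingredients are borrowed. The algebras $\WBMW_n$ and $F_n$, the element $C$ and the four traces all come from \cite{MW}. Inside the BMW algebra, the relation displayed above is a familiar property of the Jucys-Murphy elements (see e.g.\ \cite{IO}), and lemma \ref{lem3} is a variation on the manipulations of \cite{WENZL}. Lemma \ref{lemspan} is the usual spanning argument for such towers (see \cite{BW,CM} and \cite[Proposition 4.2]{MW}). The description of a universal Markov trace by an ideal of a polynomial ring was used by Orevkov \cite{OREVKOV} for the Funar algebra, where the ideal is found by computer.

\subsection{Organisation of the paper}

In \S 2 we define the cover and establish the relations satisfied by $C$. In \S 3 we classify the Markov traces; these two sections contain the whole proof of the main result. The central extensions are the subject of \S 4, and the two exotic invariants are identified in \S 5. The rings and algebras that we use are listed below.
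$$
\begin{array}{|l|l|}
\hline
\mbox{Ring} & \mbox{Algebras}\\
\hline
\Lambda=\Z[a^{\pm1},x^{\pm1},y^{\pm1}] & H_n,\ \WBMW_n\\
\Lambda_{\pm}=\Lambda/(a\mp y) & BMW_n^{\pm}\\
A=\Lambda/(a^2-1,y-1)=\Z[a,x^{\pm1}]/(a^2-1) & F_n\\
\hline
\end{array}
$$
The setting of \cite{MW} is recovered by extending scalars along $x\mapsto b+c$, $y\mapsto bc$.

\section{Relations inside $\WBMW_n$}

\subsection{Definition}

Let $H_n$ be the quotient of $\Lambda B_n$ by the relations $(s_i-a)(s_i^2-xs_i+y)=0$. We set
$$
e_i=\frac{a}{xy}\,(s_i+ys_i^{-1}-x),\qquad \delta=\frac{a^2-ax+y}{xy},\qquad \delta_H=\frac{y+1}{x}.
$$
The cubic relation is equivalent to $s_ie_i=e_is_i=ae_i$. It gives $e_i^2=\delta e_i$, and we have
\begin{equation}\label{eqskein}
s_i^2=xs_i-y+xy\,e_i,\qquad ys_i^{-1}=x-s_i+\frac{xy}{a}\,e_i .
\end{equation}
Since conjugation by $s_is_{i+1}$ sends $s_i$ to $s_{i+1}$, we also have
\begin{equation}\label{eqconj}
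s_is_{i+1}\,e_i=e_{i+1}\,s_is_{i+1}.
\end{equation}

\begin{defi}[\cite{MW}]
The algebra $\WBMW_n$ is the quotient of $H_n$ by the relations
$$s_ie_{i+1}s_i=y^2\,s_{i+1}^{-1}e_is_{i+1}^{-1},\qquad 1\leq i\leq n-2.$$
\end{defi}

Expanding the $e_i$ gives the 6-terms relation of \cite[\S 4]{MW}. These relations are palindromic, so reversing words defines an antiautomorphism of $\WBMW_n$. They are all conjugate to the first one. By \eqref{eqconj} we have $s_ie_{i+1}s_i=s_i^2s_{i+1}e_is_{i+1}^{-1}$, so they can be rewritten as
\begin{equation}\label{eqJM}
s_{i+1}s_i^2s_{i+1}\,e_i=y^2e_i .
\end{equation}

\subsection{Three strands}

Consider the following elements of $H_3$:
$$
D=s_1^2s_2e_1-y^2s_2^{-1}e_1,\qquad C=e_1s_2e_1-e_1,\qquad C'=\frac{y^2}{a^2}\,e_1s_2^{-1}e_1-e_1 .
$$
For $n\geq3$ we have $\WBMW_n=H_n/(D)$, by \eqref{eqJM}. The algebra $BMW_n^{\pm}$ is by definition $(H_n\otimes\Lambda_\pm)/(C,C')$.

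\begin{lemma}\label{lem3}
In $H_3$ we have $e_1D=a^2(C-C')$ and $D=x\,(yC-s_1s_2C')$.
\end{lemma}
\begin{proof}
The first formula follows from $e_1s_1^2=a^2e_1$. For the second one, we expand $s_1^2$ and $ys_2^{-1}$ by \eqref{eqskein}. The terms in $s_2e_1$ cancel, and what remains is
$$D=xy\,C+x\,s_1s_2e_1-\frac{xy^2}{a}\,e_2e_1 .$$
By \eqref{eqconj}, $e_2e_1=s_1s_2e_1s_2^{-1}s_1^{-1}e_1=a^{-1}s_1s_2\,e_1s_2^{-1}e_1$. Hence the last two terms add up to $-x\,s_1s_2C'$.
\end{proof}

In particular $BMW_n^\pm$ is a quotient of $\WBMW_n\otimes\Lambda_\pm$.

\begin{prop}\label{prop3}
In $\WBMW_3$ the element $C$ belongs to both $e_1\WBMW_3$ and $e_2\WBMW_3$, and
$$C'=C,\qquad s_1C=s_2C=aC,\qquad (a^2-y)\,C=0 .$$
\end{prop}
\begin{proof}
Since $D=0$, the lemma gives $C'=C$ and $yC=s_1s_2C$. By its definition $C\in e_1\WBMW_3$, so $s_1s_2C\in e_2\WBMW_3$ by \eqref{eqconj}, and therefore $C\in e_2\WBMW_3$. It follows that $s_1C=s_2C=aC$, and then $yC=s_1s_2C=a^2C$.
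\end{proof}

\subsection{Four strands}

\begin{prop}\label{prop4}
In $\WBMW_4$ we have $s_3^2C=a^2C$ and $(x+2a)(s_3-a)C=0$.
\end{prop}
\begin{proof}
Recall that $y$ acts on $C$ as $a^2$. We apply \eqref{eqJM} twice.

First, $s_3$ commutes with $e_1$, so $s_3C\in e_1\WBMW_4$. The braid $L=s_3(s_2s_1^2s_2)s_3$ therefore satisfies $LC=y^2s_3^2C$. This braid commutes with $s_2$, because
$$s_2L=s_3s_2s_3\,s_1^2\,s_2s_3=s_3s_2\,s_1^2\,s_3s_2s_3=Ls_2 .$$
From $s_2C=aC$ we deduce $s_2s_3^2C=a\,s_3^2C$.

Secondly, $C\in e_2\WBMW_4$, so $s_3s_2^2s_3C=y^2C=a^4C$. Multiply on the left by $s_2$ and use the braid identity $s_2s_3s_2^2s_3=s_3^2s_2s_3^2$. We get
$$a^5C=s_3^2\,s_2s_3^2C=a\,s_3^4C,\qquad\mbox{that is,}\qquad (s_3^4-a^4)\,C=0 .$$

On the other hand, the cubic relation gives
\begin{equation}\label{eqcub}
(s_3^2+a^2)(s_3-a)\,C=x\,s_3(s_3-a)\,C .
\end{equation}
Multiplying \eqref{eqcub} by $s_3+a$ yields $0=xs_3(s_3^2-a^2)C$, whence $s_3^2C=a^2C$. This means that $s_3$ acts on $(s_3-a)C$ as $-a$. So \eqref{eqcub} becomes $2a^2(s_3-a)C=-ax(s_3-a)C$, which is the second claim.
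\end{proof}

\section{Traces on $\WBMW_n$}

Let $M$ be a $\Lambda$-module. A \emph{Markov trace} with values in $M$ is a family $t=(t_n)_{n\geq1}$ of linear maps $t_n:\WBMW_n\to M$ such that
$$t_n(gh)=t_n(hg),\qquad t_{n+1}(gs_n^{\pm1})=t_n(g)\qquad\mbox{for } g,h\in\WBMW_n .$$
Here and below, an element of $\WBMW_n$ and its image in $\WBMW_{n+1}$ are denoted by the same letter. We write $\hat\beta$ for the closure of a braid $\beta$, and $\#\hat\beta$ for its number of components.

\subsection{The universal trace}

\begin{lemma}\label{lemspan}
Let $W_k$ be the image of $\WBMW_k$ in $\WBMW_{n+1}$. Then
$$\WBMW_{n+1}=W_n+W_ns_nW_n+W_ns_n^{-1}W_n .$$
\end{lemma}
\begin{proof}
For $n=1$ this follows from the cubic relation. Let $n\geq2$, and call $U$ the right-hand side. It is a $W_n$-bimodule containing $1$, and $s_n$ is a polynomial in $s_n^{-1}$, so it suffices to prove $s_n^{-1}U\subset U$. By induction, and because $s_n$ commutes with $W_{n-1}$, this reduces to $s_n^{-1}s_{n-1}^js_n^{\pm1}\in U$ for $j\in\{-1,0,1\}$. We have $s_n^{-1}s_{n-1}^js_n=s_{n-1}s_n^js_{n-1}^{-1}\in U$. For the other sign we may replace $1,s_{n-1}^{-1},s_{n-1}$ by $1,s_{n-1}^{-1},e_{n-1}$, which have the same span. The three elements
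$$s_n^{-2},\qquad s_n^{-1}s_{n-1}^{-1}s_n^{-1}=s_{n-1}^{-1}s_n^{-1}s_{n-1}^{-1},\qquad s_n^{-1}e_{n-1}s_n^{-1}=y^{-2}s_{n-1}e_ns_{n-1}$$
do lie in $U$.
\end{proof}

Let $\mathcal M$ be the quotient of $\bigoplus_{n\geq1}\WBMW_n$ by the relations $[gh]_n=[hg]_n$ and $[gs_n^{\pm1}]_{n+1}=[g]_n$, where $[g]_n$ denotes the class of $g\in\WBMW_n$. Markov traces with values in $M$ are the same thing as linear maps $\mathcal M\to M$.

\begin{prop}\label{propcyclic}
The formula $T[g]_n=[g]_{n+1}$ makes $\mathcal M$ into a $\Lambda[T]$-module, which is generated by $[1]_1$.
\end{prop}
\begin{proof}
The formula is clearly compatible with the first family of relations. For $\beta\in B_n$, let $\beta^+\in B_{n+1}$ be obtained by raising all indices by $1$. Conjugating by $s_1\cdots s_{n+1}$ in $B_{n+2}$, and then by $s_1\cdots s_n$ in $B_{n+1}$, we get
$$[\beta s_n^{\pm1}]_{n+2}=[\beta^+s_{n+1}^{\pm1}]_{n+2}=[\beta^+]_{n+1}=[\beta]_{n+1}.$$
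So $T$ is well defined. By lemma \ref{lemspan}, each $[g]_{n+1}$ is of the form $T[g']_n+[g'']_n$, and the last claim follows by induction.
\end{proof}

Thus $\mathcal M=\Lambda[T]/N$ for some ideal $N$, and $[1]_n$ corresponds to $T^{n-1}$. In particular, if a Markov trace takes its values in a commutative $\Lambda$-algebra and $t_n(1)=d^{n-1}$ for all $n$, then $q(d)=0$ for every $q\in N$.

\subsection{Four classical traces}\label{sectclassical}

An invariant of oriented links defines a Markov trace as soon as its linear extension to $\Lambda B_n$ vanishes on the defining ideal of $\WBMW_n$ for each $n$. We need four such invariants.

\smallskip
\emph{The Homfly trace.} By \cite{HOMFLY,PT}, there is an invariant $P$ of oriented links, with values in $\Z[x^{\pm1},y^{\pm1}]$ and equal to $1$ on the unknot, such that $P(L_+)+yP(L_-)=xP(L_0)$. This relation says that $P$ vanishes on the ideal generated by the $e_i$, which contains the defining ideal. We get a Markov trace $t^H$ with values in $\Lambda$, and $t_n^H(1)=\delta_H^{n-1}$.

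\smallskip
\emph{The Kauffman traces.} Let $\eta=\pm1$. By \cite{KAUFFMAN}, there is a regular isotopy invariant $K$ of unoriented link diagrams, with values in $\Z[\alpha^{\pm1},z^{\pm1}]$, with the following properties. It equals $1$ on the circle, it is multiplied by $\alpha^{\pm1}$ when a curl of sign $\pm$ is added, and it satisfies the local relation $\sigma+\eta\sigma^{-1}=z(1+\eta E)$, where $\sigma$ is the crossing and $E$ the cup-cap tangle. We embed $\Lambda_\eta$ in $\Z[\alpha^{\pm1},z^{\pm1}]$ by
$$a\mapsto\alpha^{-2},\qquad y\mapsto\eta\alpha^{-2},\qquad x\mapsto\alpha^{-1}z,$$
and we send $s_i$ to $\alpha^{-1}\sigma_i$ in the algebra of tangles modulo regular isotopy and these local relations. Then $e_i$ is sent to $E_i$. Removing a curl gives $\sigma_iE_i=\alpha^{-1}E_i$, which is the cubic relation. Pulling a strand off a cap gives $\sigma_{i+1}\sigma_i^2\sigma_{i+1}E_i=E_i$, which is \eqref{eqJM}. Closing the tangles and applying $K$ therefore defines a Markov trace $t^\eta$. A disjoint circle multiplies $K$ by $\delta$, since $E_i^2=\delta E_i$, so $t_n^\eta(1)=\delta^{n-1}$. Moreover $t^\eta$ factors through $BMW_n^\eta$, because $E_1\sigma_2^{\pm1}E_1=\alpha^{\pm1}E_1$.

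\smallskip
\emph{The parity trace.} Over $A$, the assignment $s_i\mapsto a$ respects the cubic relation and \eqref{eqJM}, so it defines a character $\psi:\WBMW_n\to A$. As $a^2=1$, the maps $t_n^{\dagger\dagger}=a^{n-1}\psi$ form a Markov trace, with $t_n^{\dagger\dagger}(1)=a^{n-1}$. Its value on a braid $\beta$ is $a^{\#\hat\beta-1}$. (The normalization in \cite{MW} differs by a factor $a$.) For later use we record that, in $A$,
\begin{equation}\label{eqdiff}
\delta_H-\delta=a,\qquad a-\delta_H=\frac{a(x-2a)}{x},\qquad a-\delta=\frac{2a(x-a)}{x}.
\end{equation}
None of these elements is a zero divisor in $A$.

\smallskip
\emph{The number of components.} Over $A'=A/(x+2a)$ the cubic relation reads $(s_i^2-1)(s_i+a)=0$. Both it and \eqref{eqJM} hold when $s_i^2=1$, so $\WBMW_n$ maps to $A'\mathfrak S_n$. Since $\#\hat\beta$ depends only on the permutation underlying $\beta$, the formula $t_n^{\#}(\beta)=T^{\#\hat\beta-1}$ defines a Markov trace with values in $A'[T]$, and $t_n^\#(1)=T^{n-1}$.

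\subsection{The classification}

\begin{theor}\label{theomain}
Let $p=(T-\delta_H)(T-\delta)$, and let $I$ be the ideal of $\Lambda[T]$ generated by
$$(a^2-y^2)(T-\delta_H),\qquad (a^2-y)\,p,\qquad (a^2-1)\,p,\qquad (x+2a)(T-a)\,p .$$
For every $\Lambda$-module $M$, sending $t$ to the linear map $T^{n-1}\mapsto t_n(1)$ is a bijection from the Markov traces on $(\WBMW_n)$ with values in $M$ onto $\Hom_\Lambda(\Lambda[T]/I,M)$.
\end{theor}
\begin{proof}
We have to prove $N=I$. We first show $I\subset N$, by computing in $\mathcal M=\Lambda[T]/N$. From the definition of $e_1$, and then from $e_1s_1^2=a^2e_1$ and $e_1^2=\delta e_1$, we get
$$[e_1]_2=-\frac ay\,(T-\delta_H),\qquad [D]_3=(a^2-y^2)[e_1]_2,\qquad [C]_3=(\delta-T)[e_1]_2=\frac ay\,p .$$
As $D=0$, the first generator lies in $N$. So does the second one, by proposition \ref{prop3}. By proposition \ref{prop4} we have $s_3C=a^2s_3^{-1}C$ and $(x+2a)(s_3-a)C=0$. Since $[s_3^{\pm1}C]_4=[C]_3$ and $[C]_4=T[C]_3$, this gives
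$$(a^2-1)[C]_3=0,\qquad (x+2a)(1-aT)[C]_3=0 .$$
Hence the last two generators lie in $N$.

Conversely, let $q\in N$. We use the traces of \S\ref{sectclassical} one after the other. As $I\subset N$, we are free to modify $q$ by elements of $I$ on the way.
\begin{enumerate}
\item The trace $t^H$ gives $q(\delta_H)=0$, so $q=(T-\delta_H)q_1$.
\item The traces $t^\pm$ give $q(\delta)=0$ in $\Lambda_\pm$, where $\delta-\delta_H=-a/y$ is a unit. Thus $q_1(\delta)$ is divisible by $a-y$ and by $a+y$, hence by $a^2-y^2$ because $\Lambda$ is factorial. Subtracting $(T-\delta_H)q_1(\delta)\in I$ from $q$, we may assume $q=p\,q_2$.
\item The trace $t^{\dagger\dagger}$ gives $p(a)q_2(a)=0$ in $A$. By \eqref{eqdiff}, $p(a)$ is not a zero divisor in $A$, so $q_2(a)\in(a^2-1,y-1)=(a^2-1,a^2-y)$. Subtracting $p\,q_2(a)\in I$ from $q$, we may assume $q=(T-a)\,p\,q_3$.
\item The trace $t^\#$ gives $q=0$ in $A'[T]$. Since $(T-a)p$ is monic, $q_3=0$ in $A'[T]$. So the coefficients of $q_3$ lie in $(a^2-1,a^2-y,x+2a)$, and $q\in I$.\qedhere
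\end{enumerate}
\end{proof}

By the theorem, evaluation at $T=\delta$ defines a Markov trace $t^K$ with values in $\Lambda/(a^2-y^2)$. It reduces to $t^\pm$ modulo $a\mp y$.

\begin{cor}\label{corclass}
Let $M$ be a $\Lambda$-module, and consider the Markov traces on $(\WBMW_n)$ with values in $M$. Below, $m,m',m''$ run through $M$ and are determined by the trace.
\begin{enumerate}
\item If $a^2-y^2$ is invertible on $M$, they are the $t^Hm$.
\item If $(a^2-y^2)M=0$ and $y-1$ is invertible on $M$, they are the $t^Hm+t^Km'$.
\item If $M$ is an $A$-module on which $x+2a$ is invertible, then $t\mapsto(t_1(1),t_2(1),t_3(1))$ is a bijection onto $M^3$. If moreover $2(x-a)(x-2a)$ is invertible on $M$, they are the $t^Hm+t^Km'+t^{\dagger\dagger}m''$.
\item If $M$ is an $A$-module and $(x+2a)M=0$, they are the maps $\beta\mapsto m_{\#\hat\beta}$, where $(m_k)_{k\geq1}$ is an arbitrary sequence in $M$.
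\item If $M$ is a $\Lambda_\pm$-module, those which factor through $(BMW_n^\pm)$ are the $t^Hm+t^Km'$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first four cases, a linear map $\Lambda[T]\to M$ vanishes on $I$ if and only if it vanishes on the ideal generated by
$$T-\delta_H,\qquad p,\qquad (T-a)\,p,\qquad 0$$
respectively. In case (2) this uses that $a^2-y$ acts as $y(y-1)$. Such a map is a unique combination of the evaluations at the roots of the generator as soon as the differences of these roots are invertible. This holds in case (2), where $\delta_H-\delta=a/y$, and in the second part of (3), by \eqref{eqdiff}. In case (4), the trace with $t_n(1)=m_n$ is obtained from $t^\#$.

Finally, a trace which factors through $(BMW_n^\pm)$ vanishes on every $[C]_n=\frac ayT^{n-3}p$, so it is of the form $t^Hm+t^Km'$ as in case (2). Conversely, $t^H$ and $t^\pm$ do factor through $(BMW_n^\pm)$.
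\end{proof}

Over a field of any characteristic, the cases (1) to (4) are exhaustive, and the space of Markov traces has dimension $1$, $2$, $3$ and $\infty$ respectively.

\begin{remark}
Corollary \ref{corclass} contains Corollary 5.6, Propositions 5.7, 5.8 and 5.10, and Corollary 6.12 of \cite{MW}. The situation of Proposition 5.7, where $a^2=y$ and $y-1$ is invertible, belongs to case (1), since then $a^2-y^2=y(1-y)$.
\end{remark}

\section{Central extensions}

\subsection{The algebra $F_n$}

For $n\geq3$, the algebra $F_n$ of \cite[\S 6.1]{MW} is the quotient of $H_n\otimes A$ by the relations
$$e_is_j^{\pm1}e_i-e_i=C\quad(|i-j|=1),\qquad s_iC=Cs_i=aC .$$
For $n\leq 2$ we set $F_n=H_n\otimes A$. The next statement is Theorem 6.8 of \cite{MW}.

\begin{theor}\label{theoF}
For $n\geq 3$, the projection $H_n\otimes A\to F_n$ factors through a morphism $\WBMW_n\otimes A\to F_n$, which becomes an isomorphism when $x+2a$ is inverted.
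\end{theor}
\begin{proof}
In $F_n$ we have $C'=C$ and $s_1s_2C=C$. So $D=0$ by lemma \ref{lem3}, which gives the morphism.

We now invert $x+2a$ and check the relations of $F_n$ in $\WBMW_n\otimes A$. Put $C_i=e_is_{i+1}e_i-e_i$. Propositions \ref{prop3} and \ref{prop4}, with shifted indices, give $s_jC_i=aC_i$ for $i\leq j\leq \min(i+2,n-1)$. Reversing words, we get $C_is_j=aC_i$ for the same $j$. For $i\leq n-3$, conjugation by $s_is_{i+1}s_{i+2}$ therefore fixes $C_i$. But it sends $C_i$ to $C_{i+1}$. Hence all the $C_i$ are equal to $C$, and $s_jC=Cs_j=aC$ for all $j$.

By proposition \ref{prop3} we also have $e_is_{i+1}^{-1}e_i-e_i=C_i=C$. The remaining relations follow on conjugating by $s_is_{i+1}s_i$, which exchanges $s_i$ and $s_{i+1}$ and fixes $C$.
\end{proof}

The character $\psi$ factors through $F_n$, and
\begin{equation}\label{eqpsiC}
\psi(C)=\delta(a\delta-1)=\frac{2a(x-a)(x-2a)}{x^2}
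\end{equation}
is not a zero divisor in $A$. So the central ideal $AC$ of $F_n$ is free of rank $1$. At $a=\pm1$, the quotient by this ideal is the specialization of $BMW_n^\pm$ at $y=1$.

\subsection{The $(-1)$-Hecke algebras}

This subsection is independent of the rest of the paper. It recovers Theorem 6.22 of \cite{MW}, whose representation is the left regular one of the algebra below. Let $(W,S)$ be a Coxeter system with Artin-Tits group $B$, let $k$ be a field of characteristic $\neq2$, and put $k_a=k[a]/(a^2-1)$.

\begin{prop}
There is a quotient $\tilde H$ of $k_aB$, free over $k_a$ with a basis consisting of an element $Z$ and of elements $E_w$ ($w\in W$), in which $E_1=1$, $sZ=Zs=aZ$ and
$$
sE_w=\left\{\begin{array}{ll}E_{sw}&\mbox{if }\ell(sw)>\ell(w),\\ 2aE_w-E_{sw}-2a^{\ell(w)}Z&\mbox{otherwise,}\end{array}\right.
$$
for all $s\in S$. We have $(s-a)^2=-2aZ$, and $\tilde H/k_aZ$ is the Hecke algebra with relations $(s-a)^2=0$. If $W$ has a single class of reflections, then $\tilde H$ is the quotient of $k_aB$ by the relations $(t-a)(s-a)^2=(s-a)^2(t-a)=0$ for $s,t\in S$.
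\end{prop}
\begin{proof}
Let $\mathcal H$ be the Hecke algebra over $k_a[x]$ with relations $T_s^2=xT_s-1$. It is free on the usual elements $T_w$ \cite[ch.~IV, \S 2, ex.~23]{BOURBAKI}. In the product algebra $\mathcal H\times k_a[x]$, put
$$E_w=(T_w,a^{\ell(w)}),\qquad Z=\left(0,\tfrac12(x-2a)\right).$$
These elements are linearly independent over $k_a[x]$. We have $E_sZ=ZE_s=aZ$ and $Z^2=\frac12(x-2a)Z$. The product $E_sE_w$ equals $E_{sw}$ if $\ell(sw)>\ell(w)$, and $xE_w-E_{sw}-2a^{\ell(w)}Z$ otherwise. So their span is a subalgebra, and we define $\tilde H$ as its reduction modulo $x-2a$. There the $E_s$ satisfy the braid relations and $(E_s-a)^2=-2aZ$. Hence they generate $\tilde H$, and they are invertible since $(E_s-a)^3=0$. This proves everything but the last claim.

Let $\hat H$ be the quotient of $k_aB$ by the relations of that claim. It maps onto $\tilde H$. In $\hat H$ each $(s-a)^2$ is central and spans an ideal. It does not depend on $s$, because the elements of $S$ are conjugate in $B$. The map $\hat H\to\tilde H$ sends this ideal bijectively to $k_aZ$ and is the identity on the Hecke quotients, so it is an isomorphism.
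\end{proof}

\section{Knot invariants}

In this section we work over $A\otimes\Q$, so that $a^2=y=1$. For a link $L$, let $P(L)$ and $Q(L)$ be the values of $t^H$ and $t^K$ on a braid whose closure is $L$. They are Laurent polynomials in $x$, and we denote by $P'(L)$ and $Q'(L)$ their derivatives with respect to $x$. For $a=1$, $Q$ is the polynomial of Brandt, Lickorish, Millett and Ho \cite{BLM}.

At $x=a$ and at $x=2a$ the element $x+2a$ is invertible, so $\WBMW_n$ and $F_n$ coincide. By corollary \ref{corclass} (3), the Markov traces form a free module of rank $3$. However, two of the three classical traces become equal. The missing trace is their difference quotient.

\subsection{The special case $x=a$}

The following statement proves Conjecture 7.4 of \cite{MW} and identifies the invariant.

\begin{prop}\label{propxa}
At $x=a$, the invariant $P+aQ'$ defines a Markov trace $t^0$ on $(F_n)$, with $t_3^0(1)=t_3^0(s_1)=0$ and $t_3^0(s_1s_2)=1$.
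\end{prop}
\begin{proof}
The traces $t^K$ and $t^{\dagger\dagger}$ are the evaluations at $T=\delta$ and $T=a$, so they agree modulo $x-a$ by \eqref{eqdiff}. As $x-a$ is not a zero divisor, $(t^K-t^{\dagger\dagger})/(x-a)$ is a Markov trace. The values of $t^{\dagger\dagger}$ on braids do not involve $x$, so at $x=a$ this trace is the invariant $Q'$. From $\delta_H=2/x$ and $\delta=2/x-a$ we get $t_n^0(1)=a^{n-1}(2^{n-1}-2(n-1))$. For $n=1,2,3$ this gives $1,0,0$, and these are the values of $t_3^0$ on $s_1s_2$, $s_1$ and $1$.
\end{proof}

\subsection{The special case $x=2a$}

Let $\overline F_n$ be the quotient of $F_n$, specialized at $x=2a$, by the square of the ideal generated by the $e_i$. Part (2) below gives Theorem 6.26 of \cite{MW}, uniqueness being understood once $t_1(1)$ is fixed.

\begin{prop}
Let $x=2a$.
\begin{enumerate}
\item The invariant $L\mapsto Q(L)-a^{\#L-1}-2aP'(L)$ defines a Markov trace $t^0$ on $(F_n)$, with $t_3^0(1)=1$ and $t_3^0(s_1)=t_3^0(s_1s_2)=0$.
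\item The scalar-valued Markov traces which factor through $(\overline F_n)$ are the linear combinations of $P$ and $P'$. Those with $t_n(C)=a^n$ for all $n\geq 3$ are the $\lambda P-2aP'$, where $\lambda=t_1(1)$ is arbitrary.
\end{enumerate}
\end{prop}
\begin{proof}
As in proposition \ref{propxa}, $\tau=(t^H-t^{\dagger\dagger})/(x-2a)$ is a Markov trace, which specializes to $P'$ at $x=2a$. At this value $\delta=0$ and $\delta_H=a$, so $t_1^0(1)=0$ and $t_n^0(1)=(n-2)a^{n-1}$ for $n\geq2$. This proves (1).

Before specializing, let $J$ be the ideal of $\WBMW_n\otimes A$ generated by the $e_i$. The trace $t^H$ vanishes on $J$, and $\psi(J)$ consists of multiples of $\delta=-a(x-2a)/x$. Thus $\tau(J^2)$ consists of multiples of $x-2a$, and $P'$ factors through $\overline F_n$, as does $P$. By \eqref{eqpsiC}, the value of $\tau_n(C)$ at $x=2a$ is $-a^{n-1}/2$, while $t_n^H(C)=0$.

It remains to see that there are no other traces. The values of $P$, $P'$ and $Q$ on the unlinks with $1$, $2$ and $3$ components form an invertible matrix, so these three invariants form a basis of the Markov traces on $(F_n)$. Now $P$ and $P'$ vanish on $e_1e_2\in J^2$, whereas $t_3^K(e_1e_2)=1$ because $E_1E_2$ closes up to a circle. So $Q$ cannot occur in a trace which factors through $(\overline F_n)$.
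\end{proof}

\subsection{Examples}

For $a=1$ the two formulas give the following values, which agree with the tables computed in \cite[\S 7.4]{MW}.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\mbox{Knot} & P & Q & x=a & x=2a\\
\hline
3_1 & x^2-3 & 2x^2+2x-3 & 4 & 0\\
4_1 & x^2-3 & 2x^3+4x^2-2x-3 & 10 & 16\\
5_1 & x^4-5x^2+5 & 2x^4+2x^3-6x^2-2x+5 & 1 & 0\\
\hline
\end{array}
$$

\end{document}
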